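\documentclass[a4paper,12pt]{amsart}
\usepackage[inner=30mm,outer=30mm,textheight=245mm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\title[Geodesic triangulations with fixed vertices]{Infinitely many geodesic triangulations with fixed vertices in every closed hyperbolic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sect:intro}

A geodesic triangulation of a closed hyperbolic manifold describes it as a finite collection of compact hyperbolic simplices, glued along their faces by isometries. As is usual in the study of 3-manifolds, an edge may be a loop, and two vertices may be joined by several edges. A finite subset of Euclidean space or of a spherical manifold is the vertex set of only finitely many geodesic triangulations. On a hyperbolic surface there can be infinitely many, but the Euler characteristic fixes the number of triangles, so they fall into finitely many combinatorial types. In higher dimensions the Euler characteristic gives no such bound, which raises a finiteness problem: do a closed hyperbolic manifold and a vertex set determine a geodesic triangulation up to finitely many combinatorial possibilities? We show that the answer is negative for every manifold.

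\begin{theorem}\label{thm:main}
Let $M$ be a closed hyperbolic manifold of dimension $n\geq3$. There is a finite set $X\subset M$ which is the vertex set of geodesic triangulations of $M$ with arbitrarily many $n$-simplices. In particular, $X$ is the vertex set of infinitely many combinatorially distinct geodesic triangulations.

The set $X$ can be chosen to contain any given finite set, and the triangulations can be chosen to agree outside any given neighbourhood of any given simple closed geodesic.
\end{theorem}

We know of no earlier result of this kind for closed hyperbolic manifolds. Geodesic triangulations of hyperbolic surfaces with fixed vertices were studied by Despr\'e, Schlenker and Teillaud~\cite{DST}, who proved that they are connected by flips. The closest results in dimension three concern ideal triangulations of cusped manifolds, where the cusps play the role of the fixed vertices. Ge~\cite{Ge} has recently shown that a geometric ideal triangulation always exists. Dadd and Duan~\cite{DD} obtained infinitely many for the figure eight knot complement, by layering tetrahedra which twist an annulus in the cusp. Futer, Hamilton and Hoffman~\cite{FHH} used walks in the Farey graph to obtain infinitely many for some finite cover of every cusped hyperbolic 3-manifold. Both constructions take place at a cusp. Theorem~\ref{thm:main} requires neither a cusp nor a finite cover.

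The proof is given in Section~\ref{sect:proof}. We subdivide a convex neighbourhood of a closed geodesic using a height function, and vary the height of a single vertex lying on the geodesic. Section~\ref{sect:finite} records the contrasting situations in which finiteness does hold.

\section{Background}\label{sect:background}

Write $M=\HH^n/\Gamma$, with $\Gamma$ discrete and torsion-free. We do not assume that $M$ is orientable. A \emph{cell} is a compact convex polytope in $\HH^n$. A \emph{complex} is a locally finite collection of cells, closed under taking faces, in which any two cells are disjoint or meet in a common face. A \emph{geodesic triangulation} of $M$ is a $\Gamma$-invariant complex of simplices whose union is $\HH^n$. Its vertex set is the image in $M$ of its $0$-cells, and its simplices are counted modulo $\Gamma$. No nontrivial element of $\Gamma$ preserves a cell, since such an element would have a fixed point.

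We use two standard ways of subdividing a complex $K$. The first is \emph{coning}. Suppose that a subcomplex $K_0$ has already been subdivided. Take the cells outside $K_0$ in order of increasing dimension, and replace each by the cone from an interior point over its subdivided boundary. This extends the given subdivision to $K$, and it extends a triangulation to a triangulation. If the data are invariant under a subgroup of $\Gamma$, the cone points can be chosen invariantly.

The second is \emph{pulling}; see \cite[Section 2.1]{HPPS}. To pull a point $w$, replace each cell containing $w$ by the pyramids with apex $w$ over those of its faces which do not contain $w$. Let $B$ be a totally ordered, locally finite set of points of $K$ which includes all the vertices. In each cell $C$, pull the points of $B\cap C$ in order. The results agree on common faces and form a triangulation with vertex set exactly $B$. Indeed, once $w$ has been pulled, every cell containing it is a pyramid with apex $w$ at all later stages, and a polytope which is a pyramid from each of its vertices is a simplex. The triangulation of $C$ depends only on the ordered set $B\cap C$.

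Now let $\alpha$ be a simple closed geodesic in $M$, of length $\ell$. A shortest closed geodesic is one example. Put $\lambda=e^\ell$. We identify $\HH^n$ with the set of rays in
$$\{(a,b,u)\in\RR\times\RR\times\RR^{n-1} : a,b>0,\ |u|^2<ab\}.$$
The hyperbolic convex hull of a set $A$ of vectors then corresponds to $\cone(A)$, the set of their finite non-negative linear combinations. We use the same notation for a cone and for the corresponding subset of $\HH^n$. Choose coordinates so that the \emph{axis} $u=0$ is a lift of $\alpha$. Its stabiliser in $\Gamma$ is generated by an isometry
$$\gamma(a,b,u)=(\lambda a,\lambda^{-1}b,Ru),\qquad R\in O(n-1).$$
The hyperbolic tangent of the distance from $(a,b,u)$ to the axis is $|u|/\sqrt{ab}$. Since $\alpha$ is simple, we can fix $0<r<1$ so small that the convex tube
$$N=\{|u|<r\sqrt{ab}\}$$
is disjoint from $gN$ for all $g\in\Gamma\setminus\langle\gamma\rangle$.

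For $j\in\ZZ$ and $|u|<r$, put
$$v(j,u)=(\lambda^j,\lambda^{-j},u),\qquad x_j=v(j,0).$$
We call $j$ the \emph{level} of $v(j,u)$. Every linear functional on $\RR^{n+1}$ has the form $\varphi(a,b,u)=\langle\xi,u\rangle-pa-qb$, and then
$$\varphi(v(j,u))=\langle\xi,u\rangle-\psi(j),\qquad\text{where }\psi(t)=p\lambda^t+q\lambda^{-t}.$$
The symbols $\xi,p,q,\psi$ will always refer to the functional under discussion. We call the functional \emph{proper} if $p,q>0$. In that case there is a real number $t_0$ with
\begin{equation}\label{eq:cosh}
\psi(t)=2\sqrt{pq}\,\cosh((t-t_0)\ell).
\end{equation}
If $\psi$ has a positive lower bound on $\ZZ$, then the functional is proper, as one sees by letting $j\to\pm\infty$.

\section{Proof of the main theorem}\label{sect:proof}

A \emph{layered set} is a set
$$A=\{v(j,u):j\in\ZZ,\ u\in U_j\}$$
spanning $\RR^{n+1}$, where each $U_j$ is a finite subset of $\{|u|<r\}$ containing $0$. Its convex hull contains the axis and lies in $N$. A \emph{height function} is a function $h\colon A\to\RR$ such that $|h(v(j,u))|=O(1+|j|)$ and $h(x_j)=-s$ for all $j$, for some constant $s>0$. A linear functional $\varphi$ \emph{supports} $h$ if $\varphi\leq h$ on $A$. Its \emph{contact set} is
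$$A_\varphi=\{v\in A:\varphi(v)=h(v)\}.$$
Evaluating at $x_j$ shows that a supporting functional satisfies $\psi(j)\geq s$ for all $j$, so it is proper.

The first lemma adapts the construction of regular subdivisions~\cite{DRS} to these infinite sets, in the manner of the convex hull construction of Epstein and Penner~\cite{EP}.

\begin{lemma}\label{lem:hull}
Let $h$ be a height function on a layered set $A$. Suppose there is a constant $D$ such that the levels of any two points in the same contact set differ by at most $D$. Then the cells $\cone(A_\varphi)$, for nonempty contact sets $A_\varphi$, form a complex $K(A,h)$ with union $\cone(A)$.
\end{lemma}

\begin{proof}
Let $\varphi$ support $h$. Since $\varphi$ is proper, $h-\varphi$ is at least a positive multiple of $\lambda^{|j|}$ on level $j$ when $|j|$ is large. Thus $A_\varphi$ is finite, and there is $\delta>0$ such that
\begin{equation}\label{eq:gap}
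h(v)-\varphi(v)\geq\delta\|v\|\qquad\text{for all }v\in A\setminus A_\varphi,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm.

If $\theta$ is a linear functional with $\theta\leq0$ on $A_\varphi$, then \eqref{eq:gap} shows that $\varphi+\varepsilon\theta$ supports $h$ for small $\varepsilon>0$, with contact set $A_\varphi\cap\ker\theta$. Hence our collection is closed under taking faces. If $\varphi$ and $\varphi'$ both support $h$, then $\varphi-\varphi'$ is non-negative on $A_\varphi$ and non-positive on $A_{\varphi'}$. On each of these sets it vanishes exactly on $A_\varphi\cap A_{\varphi'}$. The two cells are therefore disjoint or meet in a common face.

On any cell, the function $\frac12\log_\lambda(a/b)$ lies between the least and greatest levels of the vertices. By hypothesis, the cells meeting a given compact set therefore involve only finitely many levels. So the collection is locally finite, and its union is closed in $\HH^n$.

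It remains to show that each interior point $w$ of $\cone(A)$ lies in a cell. For $z\in\cone(A)$ define
$$f(z)=\inf\Big\{\sum c_vh(v): z=\sum c_vv,\ c_v\geq0\Big\},$$
where the sums are finite. The functional with $\xi=0$ and $p=q$ sufficiently large supports $h$, so $f$ is finite. It is also convex and positively homogeneous. Hence there is a linear functional $\varphi\leq f$ with $\varphi(w)=f(w)$. As $f\leq h$ on $A$, this functional supports $h$. There are representations $w=\sum c_vv$ for which $\sum c_v(h(v)-\varphi(v))$ is arbitrarily small. By \eqref{eq:gap}, the contribution to $w$ from the points outside $A_\varphi$ is then arbitrarily small. Since $\cone(A_\varphi)$ is finitely generated, it is closed, and so it contains $w$.
\end{proof}

We will keep the heights of the points off the axis fixed and let $s$ vary. Write $h_s$ for the resulting height function.

\begin{lemma}\label{lem:vary}
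Suppose that Lemma~\ref{lem:hull} applies to $h_s$ for every $s>0$.
\begin{enumerate}
\item If $\theta$ is proper and $\theta\leq0$ on $A$, then the cells of $K(A,h_s)$ contained in $\ker\theta$ do not depend on $s$.
\item Suppose that $\varphi$ is proper and is at most the height at every point of $A$ off the axis, with equality at exactly two points. Then these two points span an edge of $K(A,h_s)$ for all sufficiently small $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\varphi$ support $h_s$ with $A_\varphi\subset\ker\theta$, and let $s'>0$. By \eqref{eq:cosh}, the numbers $\theta(x_j)$ have a negative upper bound. Thus $A_\varphi$ contains no $x_j$, and for large $t$ we have $(\varphi+t\theta)(x_j)<-s'$ for all $j$. Off the axis we have $\varphi+t\theta\leq\varphi\leq h_{s'}$, with equality throughout exactly on $A_\varphi$. So $A_\varphi$ is also a contact set for $h_{s'}$.

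For (2), equation \eqref{eq:cosh} gives $\varphi(x_j)<-s$ for all $j$ as soon as $s<2\sqrt{pq}$.
\end{proof}

Call a layered set \emph{full} if $U_j=R^jU_0$ for all $j$, the set $U_0$ lies in $\{|u|<r/2\}$, and $\conv(U_0)$ contains a ball of some radius $c>0$ about the origin. A full layered set is $\gamma$-invariant, and satisfies
\begin{equation}\label{eq:ball}
\max_{u\in U_j}\langle\xi,u\rangle\geq c|\xi|\qquad\text{for all $j$ and $\xi$.}
\end{equation}

\begin{lemma}\label{lem:proper}
Let $A$ be full and let $V=\cone(A)\subset\HH^n$. If a nonzero linear functional $\theta$ is non-positive on $V$ and vanishes at a point of $V$, then $\theta$ is proper. In particular, the axis lies in $\inte V$.
\end{lemma}

\begin{proof}
By \eqref{eq:ball} we have $\psi(j)\geq c|\xi|$ for all $j$. If $\xi\neq0$, it follows that $\theta$ is proper. If $\xi=0$, then $p,q\geq0$ and they are not both zero, so $\theta$ is negative on all of $\HH^n$, contrary to hypothesis. A proper functional is negative on the axis, so no supporting hyperplane of $V$ meets the axis.
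\end{proof}

The next lemma is the main step. Its proof has two cases. When $R$ has infinite order, the edges come from the closest returns of a rotation. The relation between convex hulls of loxodromic orbits and continued fractions also appears in the work of Gu\'eritaud and Schleimer~\cite{GS}. When $R$ has finite order, the edges twist around an annulus, as they do in the cusp in~\cite{DD}.

\begin{lemma}\label{lem:family}
Let $n\geq3$. There is a full layered set $A$ and, for each $s>0$, a $\gamma$-invariant complex $K_s$ with union $V=\cone(A)$ and vertices in $A$, such that:
\begin{enumerate}
\item the cells of $K_s$ contained in $\partial V$ do not depend on $s$, and
\item the number of $\langle\gamma\rangle$-orbits of edges of $K_s$ tends to infinity as $s\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference between the levels of the endpoints of an edge is constant on each orbit. To prove (2), it is therefore enough to find infinitely many integers $k>0$ such that $K_s$ has an edge from level $0$ to level $k$ for all sufficiently small $s$.

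\medskip
\noindent\emph{Case 1: $R$ has infinite order.}
Fix $0<\rho<r/2$, and choose a vector $u_0$ of length $\rho$ whose orbit $u_j=R^ju_0$ is infinite. Such a vector exists, since otherwise a power of $R$ would fix a basis. Let $e_1,\dots,e_{n-1}$ be an orthonormal basis, and put
$$U_0=\{0,u_0\}\cup\{\pm\tfrac{\rho}{2}e_i:1\leq i\leq n-1\},\qquad U_j=R^jU_0.$$
This defines a full layered set $A$. Give every point off the axis height $1$.

We check the hypothesis of Lemma~\ref{lem:hull}. Let $\varphi$ support $h_s$. For every integer $i$, inequality \eqref{eq:ball} and the bound $\psi(i)\geq s$ give
$$c|\xi|\leq1+\psi(i)\leq(1+1/s)\psi(i).$$
If $A_\varphi$ has a point at level $j$, then
$$\psi(j)\leq\rho|\xi|+s\leq C\psi(i),\qquad\text{where }C=1+\rho(1+1/s)/c.$$
Taking $i$ to be an integer nearest to $t_0$ in \eqref{eq:cosh}, we obtain
$$\cosh((j-t_0)\ell)\leq C\cosh(\ell/2).$$
This bounds $|j-t_0|$ independently of $\varphi$, as required. Let $K_s=K(A,h_s)$. It is $\gamma$-invariant because $h_s$ is. Every cell in $\partial V$ lies in a supporting hyperplane of $V$, so (1) follows from Lemmas~\ref{lem:proper} and~\ref{lem:vary}(1).

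For (2), put $d_j=|u_j-u_0|$. Then $d_{-j}=d_j>0$ for $j\neq0$, and $|u_j-u_k|=d_{j-k}$. Compactness of the sphere gives $\inf_{j>0}d_j=0$. Consequently there are infinitely many $k>0$ such that
$$d_k<d_j\qquad\text{for all }0<j<k,$$
and $d_k\to0$ along these values of $k$. Fix a positive integer $I$ with $\cosh(I\ell)>3$. Take any such $k$ large enough that $d=d_k$ satisfies $d<\rho$ and $d<d_i/2$ for $1\leq i<I$. Put
$$\chi(j)=\frac{\cosh((j-k/2)\ell)}{\cosh(k\ell/2)}.$$
There is a proper functional $\varphi_0$ with
$$\varphi_0(v(j,u))=\langle u_0+u_k,u\rangle-\tfrac14d^2\chi(j).$$
On the orbit of $v(0,u_0)$ its values are
$$\varphi_0(v(j,u_j))=2\rho^2-E_j,\qquad\text{where }E_j=\tfrac12(d_j^2+d_{j-k}^2)+\tfrac14d^2\chi(j).$$
We have $E_0=E_k=\frac34d^2$, and we claim that every other $E_j$ is larger. If $0<j<k$, then $d_j$ and $d_{j-k}$ both exceed $d$, so $E_j>d^2$. Otherwise $j=-i$ or $j=k+i$ for some $i\geq1$. If $i<I$, then $E_j\geq\frac12d_i^2>2d^2$. If $i\geq I$, then $\chi(j)\geq\cosh(i\ell)>3$, so $E_j>\frac34d^2$. This proves the claim.

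Put $m=2\rho^2-\frac34d^2$, so that $m>\rho^2$. The remaining points off the axis have $|u|=\rho/2$, and at these points $\varphi_0<\rho^2<m$. Thus $\varphi_0/m\leq1$ at all points of $A$ off the axis, with equality exactly at $v(0,u_0)$ and $v(k,u_k)$. Lemma~\ref{lem:vary}(2) gives the required edge.

\medskip
\noindent\emph{Case 2: $R$ has finite order.}
Let $P\subset\{|u|<r/2\}$ be an $R$-invariant convex polytope with $0$ in its interior, for example the convex hull of the orbit of a small cube centred at $0$. Subdivide $\partial P$ barycentrically. If $u$ is the barycentre of a proper face $F$ of $P$, set $\beta(u)=\dim F$, and set $\beta(0)=0$. Let every $U_j$ consist of $0$ and all these barycentres. This defines a full layered set $A$. Give the points off the axis the heights
$$h_s(v(j,u))=-j\beta(u).$$

These heights are not $\gamma$-invariant, so we apply Lemma~\ref{lem:hull} one sector at a time. For a simplex $\sigma$ of the subdivision of $\partial P$, possibly empty, let $A_\sigma$ consist of the points $v(j,u)$ for which $u$ is $0$ or a vertex of $\sigma$. If $\sigma$ is maximal, its vertices form a basis of $\RR^{n-1}$, and $A_\sigma$ is a layered set. The sets $\cone(A_\sigma)$ cover $V$. To see this, write a point of $V$ as $\sum c_i v(j_i,w_i)$, with $c_i\geq0$, $\sum c_i=1$ and $w_i\in P$. It equals $\sum c_iv(j_i,w)$, where $w=\sum c_iw_i$, and $w$ lies in $\conv(\{0\}\cup\sigma)$ for some maximal $\sigma$.

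Fix a maximal $\sigma$, and let $\varphi$ support $h_s$ on $A_\sigma$. If $v(j,u)$ is a contact point, then $j$ minimises $\psi(i)-i\beta(u)$ over $i\in\ZZ$. This includes the case $u=0$. Therefore
$$\psi(j+1)-\psi(j)\geq0\qquad\text{and}\qquad\psi(j)-\psi(j-1)\leq n-2.$$
From \eqref{eq:cosh} we have
$$\psi(j+1)-\psi(j)=4\sqrt{pq}\,\sinh(\ell/2)\sinh((j+\tfrac12-t_0)\ell).$$
Also $2\sqrt{pq}\geq s/\cosh(\ell/2)$, because $\psi\geq s$ at an integer nearest to $t_0$. It follows that
$$j-t_0\geq-\tfrac12\qquad\text{and}\qquad\sinh((j-\tfrac12-t_0)\ell)\leq\frac{n-2}{2s\tanh(\ell/2)}.$$
So Lemma~\ref{lem:hull} applies and gives a complex $K(A_\sigma,h_s)$.

These complexes fit together. Let $\sigma,\sigma'$ be maximal and let $\tau=\sigma\cap\sigma'$. Considering $u$-coordinates shows that
$$\cone(A_\sigma)\cap\cone(A_{\sigma'})=\cone(A_\tau).$$
This set is the zero set in $\cone(A_\sigma)$ of a linear functional which is non-positive there. Hence each cell of $K(A_\sigma,h_s)$ which meets it does so in a face. The cells lying in $\cone(A_\tau)$ are precisely the cones on the nonempty contact sets of functionals which are at most $h_s$ on $A_\tau$. One inclusion is immediate. For the other, such a functional is proper, so $\psi(j)-j\beta(u)$ is bounded below for every $u$. By decreasing $\langle\xi,u\rangle$ at the vertices $u$ of $\sigma$ outside $\tau$, we can make the functional strictly less than $h_s$ on $A_\sigma\setminus A_\tau$ without changing it on $A_\tau$. This description of the cells does not involve $\sigma$. Hence the union $K_s$ of the complexes $K(A_\sigma,h_s)$ is a complex covering $V$.

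Since $\beta(Ru)=\beta(u)$, we have
$$h_s(\gamma v(j,u))-h_s(v(j,u))=-\beta(u).$$
On $A_\sigma$ the right side is the restriction of a linear functional, because the vertices of $\sigma$ are linearly independent. Adding a linear functional to the heights does not change the collection of contact sets. So $\gamma$ carries $K(A_\sigma,h_s)$ to $K(A_{R\sigma},h_s)$, and $K_s$ is $\gamma$-invariant. Property (1) follows as in Case 1, by applying Lemma~\ref{lem:vary}(1) to each $A_\sigma$.

For (2), fix a maximal $\sigma$. As $n\geq3$, it has vertices $u'$ and $u''$ with $\beta(u')=0$ and $\beta(u'')=1$. Let $k\geq1$, and take $p=q=\varepsilon$, so that $\psi(j)=2\varepsilon\cosh(j\ell)$. The differences $\psi(j)-\psi(j-1)$ are strictly increasing, and are positive for $j\geq1$. We may therefore choose $\varepsilon>0$ with
$$\psi(k)-\psi(k-1)<1<\psi(k+1)-\psi(k).$$
Then $\psi(j)$ has its unique minimum on $\ZZ$ at $0$, and $\psi(j)-j$ has its unique minimum on $\ZZ$ at $k$. Choose $\xi$ so that
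$$\langle\xi,u'\rangle=\psi(0),\qquad\langle\xi,u''\rangle=\psi(k)-k,$$
and $\langle\xi,u\rangle<\min_j(\psi(j)-j\beta(u))$ at all other vertices $u$ of $\sigma$. By Lemma~\ref{lem:vary}(2), the points $v(0,u')$ and $v(k,u'')$ span an edge for all sufficiently small $s$.
\end{proof}

We must now triangulate the rest of $M$ without subdividing the boundary of $V$ any further. Keep the notation of Lemma~\ref{lem:family}. Since $V$ is closed and convex, $\partial V$ is a subcomplex of each $K_s$.

\begin{lemma}\label{lem:outside}
Let $\Sigma$ be a $\gamma$-invariant triangulation of $\partial V$ which subdivides the boundary cells of $K_s$. Let $Y\subset M$ be a finite set disjoint from the image of $N$. Then $\Gamma\Sigma$ extends to a $\Gamma$-invariant geodesic triangulation of $\HH^n\setminus\Gamma(\inte V)$ in which every lift of a point of $Y$ is a vertex.
\end{lemma}

\begin{proof}
Let $W$ be the image of $V$ under the linear map $(a,b,u)\mapsto(a,b,2u)$. It is a $\gamma$-invariant closed convex subset of $N$, and the image of $K_s$ is a complex with union $W$. A point $(a,b,u)\in V$ is the midpoint of $(a,b,0)\in\inte W$ and $(a,b,2u)\in W$. Thus $V\subset\inte W$.

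Let $\mathcal H$ be the family of hyperplanes spanned by the $(n-1)$-cells in $\partial V$ and $\partial W$. Each of $V$ and $W$ is an intersection of half-spaces bounded by members of $\mathcal H$. There are finitely many $\langle\gamma\rangle$-orbits in $\mathcal H$. By Lemma~\ref{lem:proper}, each member is the kernel of a proper functional $\theta$ which is non-positive on $V$. On $\{\theta\geq0\}\cap\overline N$ we have
$$pa+qb\leq r|\xi|\sqrt{ab}.$$
This bounds $a/b$ away from $0$ and $\infty$, so $\{\theta\geq0\}\cap\overline N$ is compact. In particular, only finitely many members of $\mathcal H$ meet any compact subset of $\overline N$.

The hyperplanes of $\mathcal H$ cut $W\setminus\inte V$ into closed convex pieces. Each piece lies in one of the sets $\{\theta\geq0\}\cap\overline N$, and so is a cell. These cells and their faces form a $\gamma$-invariant complex $L_1$, in which $\partial V$ and $\partial W$ are disjoint subcomplexes. No member of $\mathcal H$ meets $\inte V$, so the cells of $L_1$ in $\partial V$ are the proper faces of $V$. Hence $\Sigma$ subdivides this subcomplex.

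Next take the Voronoi tiling of the preimage of a sufficiently dense finite subset of $M$. Its cells can be made so small that every cell meeting $W$ lies in $N$, and no cell contains two points of the preimage of $Y$. Pull the points of this preimage. Cut the cells meeting $W$, and their faces, along the hyperplanes of $\mathcal H$. Do the same in all $\Gamma$-translates of $N$, and extend the subdivision by coning. The cells disjoint from $\Gamma(\inte W)$ now form a $\Gamma$-invariant complex $L_2$ with union $\HH^n\setminus\Gamma(\inte W)$.

Both $L_1$ and $L_2$ induce complexes on $\partial W$. The intersections of their cells form a common subdivision, which we triangulate $\gamma$-invariantly by coning. Call this triangulation $\Sigma'$. Finally, use coning to extend $\Gamma\Sigma'$ over $L_2$, and to extend $\Gamma(\Sigma\cup\Sigma')$ over $\Gamma L_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
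Let $X_0\subset M$ be the given finite set and $\alpha$ the given simple closed geodesic. Choose $r$ so small that the image of $N$ lies in the given neighbourhood of $\alpha$ and misses $Y=X_0\setminus\alpha$. Let $A$, $V$ and $K_s$ be as in Lemma~\ref{lem:family}.

Let $B$ consist of the points of $A$ and those lifts of points of $X_0$ which lie on the axis. Choose representatives $b_1,\dots,b_m$ for its $\langle\gamma\rangle$-orbits, and order the points $\gamma^jb_i$ lexicographically by $(j,i)$. This order is $\gamma$-invariant. Pulling the points of $B$ therefore turns $K_s$ into a $\gamma$-invariant triangulation $K'_s$ of $V$ with vertex set $B$. By Lemma~\ref{lem:family}(1), the triangulation $\Sigma$ induced on $\partial V$ does not depend on $s$.

Apply Lemma~\ref{lem:outside} once, to $\Sigma$ and $Y$. Adding the $\Gamma$-translates of $K'_s$ to the result gives a geodesic triangulation $T_s$ of $M$. All the $T_s$ agree outside the image of $N$. They have the same finite vertex set $X$, and $X$ contains $X_0$.

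Each edge of $K_s$ is a union of edges of $K'_s$, so $K'_s$ has at least as many $\langle\gamma\rangle$-orbits of edges as $K_s$. Since $N$ is disjoint from its translates by $\Gamma\setminus\langle\gamma\rangle$, distinct orbits give distinct edges in $M$. By Lemma~\ref{lem:family}(2), the number of edges of $T_s$ tends to infinity as $s\to0$. Each edge belongs to an $n$-simplex, and an $n$-simplex has $\binom{n+1}{2}$ edges. So the number of $n$-simplices also tends to infinity.
\end{proof}

\section{Surfaces and spherical manifolds}\label{sect:finite}

For comparison we record the elementary finiteness statements mentioned in the introduction. A spherical simplex is understood to lie in an open hemisphere.

\begin{theorem}\label{thm:finite}
Let $X$ be a finite subset of a closed manifold $M$. The geodesic triangulations with vertex set $X$ have only finitely many combinatorial types in each of the following cases:
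\begin{enumerate}
\item $M$ is a hyperbolic surface;
\item $M$ is spherical;
\item $M$ is hyperbolic and the edges are required to have length at most a fixed constant.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) there are $2(|X|-\chi(M))$ triangles, which can be glued in only finitely many ways. In the other two cases, a simplex in the universal cover is determined by its vertices. In case (2) the preimage of $X$ is finite. In case (3) it has only finitely many $\Gamma$-orbits of subsets of diameter at most the given constant. In both cases only finitely many simplices in $M$ are available.
\end{proof}

Thus the hypothesis $n\geq3$ in Theorem~\ref{thm:main} is necessary. When $n=2$ we have $R=\pm1$, and the simplex $\sigma$ in Case 2 of Lemma~\ref{lem:family} has only one vertex, so the two vertices $u'$ and $u''$ do not exist. Part (3) shows that the unbounded edge lengths in our construction are unavoidable.

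\section{Future work}

The number of vertices in our construction depends on $M$, and most of them come from Lemma~\ref{lem:outside}. We have not shown that a number depending only on the dimension suffices. We have also not shown that the triangulations $T_s$ are connected by Pachner moves through geodesic triangulations with the same vertices. Flat manifolds of dimension at least three are not covered by either of our theorems, since the proof of Lemma~\ref{lem:family} uses the exponential growth of $\psi$. The strongest possible form of Theorem~\ref{thm:main} would be a positive answer to the following.

\begin{question}
Does every closed hyperbolic manifold of dimension at least three have infinitely many combinatorially distinct geodesic triangulations with a single vertex?
\end{question}

\end{document}
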